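\documentclass[nofootinbib]{revtex4}
\usepackage{amsthm,amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{Spacetime perturbations and quasi-teleparallel gravity beyond general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In general relativity, the perturbation around a curved Riemannian background can be carried by torsion or by non-metricity. In this paper we determine how far this remains true for generally covariant theories of a metric and tensor fields, in any dimension and for any mixture of torsion and non-metricity. We show that the quadratic action has a teleparallel like form if and only if the linearized field equations are at most of second order. For regular Lagrangians polynomial in the higher derivatives, we also find the least number of derivatives that must act on the field strengths in the exact action. This number vanishes precisely when the field equations are quasilinear and at most of second order. Closed forms are given for Lovelock gravity at all orders, and for the quadratic action of the full Horndeski theory on an arbitrary background.
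\end{abstract}

\maketitle

\section{introduction}

General relativity (GR) describes gravity by the curvature of the Levi-Civita connection. The same dynamics follows from the torsion of a flat connection \cite{AP}, from its non-metricity \cite{NY}, or from both together \cite{general}. In these teleparallel pictures the action is built from undifferentiated field strengths, as in a gauge theory.

Many calculations in gravity are done by perturbing a curved background. Gao, Kang, Li and Tong \cite{Gao} showed for GR that the background can keep its curvature while the perturbation is carried either by non-metricity or by torsion. They called these pictures quasi-teleparallel. Their non-metricity action has the bimetric form of Refs.~\cite{Rosen,KBL}, and they noted that both actions carry over to theories with an Einstein frame. This leaves out Lovelock gravity \cite{Lovelock}, scalar-Gauss-Bonnet gravity and most of the Horndeski theory \cite{Horndeski,DGSZ,KYY}.

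Several related results are known. With a flat connection, there is a field-theoretical treatment of perturbations in teleparallel GR \cite{EP}. There are also teleparallel equivalents of the Gauss-Bonnet and Lovelock terms \cite{KS,GV,ABTT} and a teleparallel analogue of the Horndeski theory \cite{BDL}. Lovelock boundary terms relative to a curved background were obtained in Ref.~\cite{DMO}. For general fields in coordinates, Anderson and Duchamp \cite{AD} proved that quasilinear second order variational equations locally have first order Lagrangians, and Anderson \cite{Anderson} extended this by counting weights (see Ref.~\cite{Racsko} for a recent account). We borrow that counting. Applied to a tetrad, however, those theorems allow all of its first derivatives to appear, whereas a teleparallel action may differentiate it only through the torsion.

Any Lagrangian can be written with torsion and non-metricity by substitution. The question we ask is how many derivatives must then act on them. For the exact action, we will show that the least number is one less than the weight of the field equations (Theorem~\ref{exact}). For the quadratic action, none is needed exactly when the linearized equations are at most of second order (Theorem~\ref{quadratic}). Both results hold on every background and for every mixture of torsion and non-metricity, and neither uses an Einstein frame.

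Section II sets up the geometry. Sections III and IV treat the exact and the quadratic actions, Section V gives explicit formulas for the Lovelock and Horndeski theories, and Section VI concludes.

\section{Quasi-teleparallel gravity}

We work on an oriented spacetime of dimension $n$ with a coframe $e^a$, which need not be orthonormal: $g_{\mu\nu}=g_{ab}e^a_\mu e^b_\nu$. The frame components of the metric and of the tensor matter fields are denoted together by $\chi=(g_{ab},\psi)$. Let $\hat\omega^a{}_b$ be an arbitrary affine connection, with covariant derivative $\hat\nabla$ and exterior covariant derivative $\hat D$. Unhatted derivatives and curvatures refer to the Levi-Civita connection $\omega^a{}_b$. As in metric-affine gravity \cite{Hehl}, the potentials and their field strengths are
\be\label{AF}
A=(\chi,\ e^a,\ \hat\omega^a{}_b)~,\qquad
F=(\hat D\chi,\ T^a=\hat De^a,\ \hat R^a{}_b)~.
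\ee
Each $F$ is a one-form or a two-form, and equals $dA$ plus terms without derivatives. The non-metricity $Q_{ab}=\hat Dg_{ab}$ is part of $\hat D\chi$. The distortion $C=\hat\omega-\omega$ is linear in $F$,
\be
C^{\rho}{}_{\mu\nu}=\frac12(T^{\rho}{}_{\mu\nu}-T_{\mu\nu}{}^{\rho}-T_{\nu\mu}{}^{\rho})
+\frac12(Q^{\rho}{}_{\mu\nu}-Q_{\mu\nu}{}^{\rho}-Q_{\nu\mu}{}^{\rho})~,
\ee
and we have
\be\label{sub}
R^a{}_b=\hat R^a{}_b-\hat DC^a{}_b+C^a{}_c\wedge C^c{}_b~,\qquad \nabla=\hat\nabla-C~.
\ee

In perturbation theory we set $\hat\omega=\bar\omega$, the Levi-Civita spin connection of a background tetrad $\bar e^a$. With $e^a=\bar e^a+\epsilon^a$ and $g_{ab}=\eta_{ab}+q_{ab}$, one has exactly
\be\label{split}
\hat R^a{}_b=\bar R^a{}_b~,\qquad T^a=\bar D\epsilon^a~,\qquad Q_{ab}=\bar Dq_{ab}~.
\ee
So the curvature belongs to the background, while torsion and non-metricity belong to the perturbation. By a {\it picture} we mean a pointwise rule for sharing the metric perturbation between $\epsilon^a$ and $q_{ab}$. The non-metricity and torsion pictures of Ref.~\cite{Gao} are $\epsilon^a=0$ and $q_{ab}=0$.

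A {\it quasi-teleparallel expression} is a tensor built from $\chi$, $F$ and finitely many $\hat\nabla^kF$, covariantly under oriented changes of frame. It is smooth in $\chi$ and $F$ and polynomial in the derivatives of $F$. The {\it weight} of a monomial is the total number of derivatives acting on its factors $F$. An expression has weight at most $m$ if it can be written with monomials of weight at most $m$. We call an action {\it teleparallel like} if its weight is zero. The result of Ref.~\cite{Gao} is that GR has such actions, with the Lagrangians $\frac12(g^{\mu\nu}\hat R_{\mu\nu}+\mathbb Q)$ and $\frac12(g^{\mu\nu}\hat R_{\mu\nu}+\mathbb T)$. Here $\mathbb Q$ and $\mathbb T$ are the usual non-metricity and torsion scalars.

\section{spacetime perturbation at all orders}

Consider a generally covariant theory with finitely many derivatives,
\be\label{theory}
S=\int d^nx\sqrt{-g}\,L(g,\ {\rm Riem},\ \nabla{\rm Riem},\dots;\ \psi,\ \nabla\psi,\ \nabla\nabla\psi,\dots)~.
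\ee
In this section only, we assume that $L$ is {\it regular}. This means that it is polynomial in $\nabla^k{\rm Riem}$ ($k\geq0$) and $\nabla^k\psi$ ($k\geq2$), and smooth in $(\chi,\nabla\psi)$ on an open domain which, for each $\chi$, is star-shaped about $\nabla\psi=0$. By Eq.~(\ref{sub}), $L$ is then a quasi-teleparallel expression whose domain is star-shaped about $F=0$.

In coordinates, give a $k$-th partial derivative of a field the weight $\max(k-1,0)$. Let $w$ be the largest weight of a monomial in the field equations. Evaluation in Riemann normal coordinates shows that one may equally give $\nabla^k{\rm Riem}$ the weight $k+1$ and $\nabla^{k+1}\psi$ the weight $k$. Hence the field equations are quasi-teleparallel expressions of weight at most $w$. For example, $w=1$ for GR, $w=2$ for scalar-Gauss-Bonnet gravity and $w=3$ for $L=R^2$.

A lower bound is easy to obtain. On any background and in any picture, a Lagrangian of weight at most $m$ also has coordinate weight at most $m$. Differentiating it with respect to a $k$-th derivative of a field ($k\geq1$) lowers the weight by $k-1$. The $k$ total derivatives in the Euler-Lagrange operator raise it by at most $k$. Therefore
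\be\label{lower}
m\geq w-1~.
\ee
To reach this bound we first solve a problem on flat space, and then use it to remove the highest weight terms of $L$ step by step.

\subsection{Closed forms on flat space}

In this subsection $F=dA$ is a finite collection of closed one-forms and two-forms on $\mathbb R^n$. Let $P$ be an $r$-form with no explicit dependence on $x$. We take it to be polynomial in the derivatives of $F$, smooth in $F$ on a domain star-shaped about zero, and smooth in some constant parameters. Suppose that $P$ is homogeneous of weight $m\geq1$. Suppose also that $dP=0$ identically if $r<n$, and that its Euler-Lagrange derivatives with respect to $A$ vanish if $r=n$. We claim that
\be\label{poincare}
P=dV~,
\ee
with $V$ of the same type and of weight $m-1$. This is a version of the covariant Poincar\'e lemma of gauge theory \cite{BDK,BBH}. We prove it here, by a descent as in those works, because we need smooth coefficients and covariance.

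We use the standard homotopy formula for linear forms (Ref.~\cite{Anderson}, Chapter 4; see also Ref.~\cite{Wald}). Let $\alpha$ be an $r$-form linear in some unconstrained functions $a$ and their derivatives. Suppose that $r<n$ and $d\alpha=0$ for all $a$, or that $r=n$ and the Euler-Lagrange derivative of $\alpha$ with respect to $a$ vanishes. Then $\alpha=d(h\alpha)$, where forms of negative degree are zero. The operator $h$ is a universal linear combination of the following operations: remove one derivative from $a$, contract its index with a form index, and move some of the remaining derivatives onto the coefficient.

We argue by induction on $r$. Let $\delta P$ be the linearization of $P$ for $\delta F=da$, and give $\partial^ka$ the weight $k-1$, including $k=0$. The homotopy formula gives $\delta P=d\Theta(a)$ with $\Theta$ of weight $m-1$. For $r=0$ we have $\Theta=0$. For $r>0$ we now arrange that $\Theta$ depends on $a$ only through $da$. By linearity, the zero-forms and the one-forms among the $a$ can be treated separately.

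If $a$ is a zero-form, write $\Theta=aY+\Theta'(da)$. Here $Y$ is an $(r-1)$-form of weight $m$. Taking $a$ constant gives $dY=0$, so $Y=dZ$ by induction. Then $\Theta-d(aZ)=\Theta'(da)-da\wedge Z$ has the desired form.

If $a$ is a one-form, first put $a=d\lambda$ and give $\partial^k\lambda$ the weight $k-2$. Then $d\Theta(d\lambda)=0$, and the homotopy formula gives
\be
\Theta(d\lambda)=d\,[\lambda Y+\Xi'(d\lambda)]~,
\ee
where $Y$ is now an $(r-2)$-form of weight $m$. Taking $\lambda$ constant gives $dY=0$, so again $Y=dZ$. Hence $\Theta(d\lambda)=d\,\Xi(d\lambda)$ with $\Xi=\Xi'-d\lambda\wedge Z$. Extend $\Xi$ to all one-forms by replacing $\partial_{\mu_1}\cdots\partial_{\mu_k}\lambda$ with $\partial_{(\mu_1}\cdots\partial_{\mu_{k-1}}a_{\mu_k)}$. The linear expression $\Theta(a)-d\,\Xi(a)$ vanishes for every closed $a$, so it contains only $da$ and its derivatives.

We have reached $\delta P=d\Theta(F;\delta F)$. Since $m\geq1$, $P$ vanishes at $F=0$. Integrating along the ray $tF$ gives Eq.~(\ref{poincare}) with
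\be
V=\int_0^1dt\,\Theta(tF;F)~.
\ee
Every step is linear in $P$ and commutes with linear changes of coordinates and with linear mixing of forms of the same degree. So $V$ is $GL^+(n)$ covariant whenever $P$ is.

\subsection{Lowering the weight}

We return to the fields in Eq.~(\ref{AF}) and keep $\hat\omega$ arbitrary. The {\it leading part} of an expression of weight at most $m$ is defined as follows. Keep the monomials of weight $m$, replace $\hat\nabla$ by $\partial$, regard $\chi$ as a constant parameter, and regard $F$ as a collection of closed forms on $\mathbb R^n$. We need three properties of it.

(i) The leading part is well defined, and for $m\geq1$ it vanishes exactly when the weight is at most $m-1$. To see this, let $J_k$ be the space of possible values of $\partial^kF$ for closed $F$. It is defined by symmetry in the derivative indices and by $\partial^{k-1}dF=0$. Choose a $GL(n)$ covariant projector $\Pi$ onto $J_k$. The tensor $\hat\nabla^kF$ obeys the same two conditions up to terms of weight at most $k-1$. This follows from the Ricci identity and from
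\be
\hat D\hat D\chi=\hat R\cdot\chi~,\qquad \hat DT^a=\hat R^a{}_b\wedge e^b~,\qquad \hat D\hat R^a{}_b=0~,
\ee
whose right sides have weight zero. Thus every expression can be written in the variables $\chi$, $F$ and $\Pi\hat\nabla^kF$ without raising its weight or changing its leading part. These variables are independent. Indeed, at a point where $e^a_\mu=\delta^a_\mu$, the variable $\Pi\hat\nabla^kF$ equals $\partial^kdA$ plus terms with at most $k$ derivatives of $A$, and $\partial^kdA$ ranges over all of $J_k$.

(ii) If $V^a$ has weight at most $m-1$, the leading part of $\nabla_aV^a$ is the flat divergence of the leading part of $V^a$. This holds because neither differentiating $\chi$ nor multiplying by $C$ raises the weight.

(iii) If $L$ has weight at most $m$, its Euler-Lagrange derivatives with respect to $A$ have weight at most $m+1$. Their leading parts are the flat Euler-Lagrange derivatives of the leading part of $L$. To check this, write $a=\delta A$ in frame components. The components of $F$ vary by $\hat\nabla\wedge a$ plus terms $c\,a$ with $c$ of weight zero. For any tensor $Y$,
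\be
\delta(\hat\nabla_bY)=\hat\nabla_b\delta Y-(\delta e^c)_b\hat\nabla_cY+(\delta\hat\omega)_b\cdot Y~.
\ee
Induction on $k$ then gives
\be
\delta(\hat\nabla^kF)=\hat\nabla^k(\hat\nabla\wedge a)+\sum_jc_j\hat\nabla^ja~,\qquad j+{\rm weight}(c_j)\leq k~.
\ee
After integration by parts, the terms with $c_j$ have weight at most $m$. The same is true of the variations of the volume element and of the undifferentiated $\chi$, and of the terms in which integration by parts differentiates $\chi$ or produces a factor $C$. The remaining terms are those of the flat calculation.

Now regard the action (\ref{theory}) as a functional of $\chi$, $e^a$ and $\hat\omega$. Its variation with respect to $\hat\omega$ vanishes, and the other variations are algebraic combinations of the original field equations. All of them have weight at most $w$. Suppose $L$ has weight at most $m$, with $m\geq\max(w,1)$. By (i) and (iii), the leading part of $L$ has vanishing flat Euler-Lagrange derivatives. By Eq.~(\ref{poincare}) it equals $\partial_aV^a$, with $V^a$ covariant and of weight $m-1$. Replace $\partial^kF$ in $V^a$ by $\Pi\hat\nabla^kF$. By (i) and (ii), $L-\nabla_aV^a$ has weight at most $m-1$. It has the same Euler-Lagrange derivatives as $L$, so the step can be repeated. Together with Eq.~(\ref{lower}), this proves the following.

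\begin{theorem}\label{exact}
Let $L$ be a regular generally covariant Lagrangian whose field equations have weight $w$. There are quasi-teleparallel expressions $\hat L$ and $V^\mu$, with $\hat L$ of weight $\max(w-1,0)$, such that
\be
L=\hat L+\nabla_\mu V^\mu
\ee
for every affine connection, and so for every background and picture. On no background and in no picture does a Lagrangian of smaller weight give the same field equations. In particular, an exact teleparallel like action exists if and only if the field equations are at most of second order and affine in the second derivatives.
\end{theorem}

When $L$ already has weight $w-1$, as for $R^2$, the theorem says that the plain substitution (\ref{sub}) cannot be improved. Otherwise the proof is a finite algorithm for finding $\hat L$.

\subsection{Scalar-tensor theories}

The condition $w\leq1$ can be solved for a metric and one scalar $\phi$ when $n\geq3$. Put $v_\mu=\nabla_\mu\phi$, $X=-v_\mu v^\mu/2$ and $\phi_{\mu\nu}=\nabla_\mu v_\nu$. The metric equation has the form
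\be
E^{\mu\nu}=W^{\mu\nu}+B^{\mu\nu\alpha\beta}\phi_{\alpha\beta}+E_0^{\mu\nu}~,
\ee
where $W$ is linear in the curvature and all coefficients depend only on $g$, $\phi$ and $v$. By general covariance, $\nabla_\mu E^{\mu\nu}$ is a constant multiple of $v^\nu$ times the scalar equation. Its terms of weight two must therefore cancel.

The terms containing both the curvature and $\phi_{\rho\mu}$ show that $\partial W^{\mu\nu}/\partial v_\rho$ is antisymmetric in $\rho\mu$. It is also symmetric in $\mu\nu$, so it vanishes. Then $W$ is a combination of $R^{\mu\nu}$ and $Rg^{\mu\nu}$, and the terms with $\nabla{\rm Riem}$ force it to be a function of $\phi$ times the Einstein tensor. We remove it by subtracting a term $f(\phi)R$ from $L$.

The terms with three derivatives of $\phi$ give $B^{\nu(\mu\alpha\beta)}=0$, so $B$ is equivalent to a tensor with the Riemann symmetries. For $X\neq0$, only two such tensors are invariant under the stabilizer of $v$. Hence
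\be
E^\mu{}_\nu=b_1\,\delta^{\mu\alpha}_{\nu\beta}\phi_\alpha{}^\beta
+b_2\,\delta^{\mu\alpha\gamma}_{\nu\beta\sigma}\phi_\alpha{}^\beta v_\gamma v^\sigma
+c_1\delta^\mu_\nu+c_2v^\mu v_\nu~,
\ee
with coefficients that are locally functions of $\phi$ and $X$. Take $\phi_{\alpha\beta}v^\beta=0$ at a point. The weight two part of the divergence is then $\pm b_2v_\nu[(\Box\phi)^2-\phi_{\alpha\beta}\phi^{\alpha\beta}]$, so $b_2=0$. The only curvature term left in the divergence is $-b_1R_{\nu\rho}v^\rho$. It must be parallel to $v_\nu$, so $b_1=0$. Finally, the part of the divergence orthogonal to $v$ gives $c_2=\partial c_1/\partial X$. Up to normalization, this is the metric equation of the Lagrangian $c_1(\phi,X)$, and the metric equation fixes the scalar one. Conversely, these Lagrangians and $f(\phi)R$ have $w\leq1$.

\begin{corollary}
For $n\geq3$, a regular theory of a metric and one scalar has an exact teleparallel like action if and only if its field equations are, locally for $X\neq0$, those of $f(\phi)R+G_2(\phi,X)$.
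\end{corollary}

So, for exact actions with one scalar, the extension noted in Ref.~\cite{Gao} cannot be enlarged. We will see next that the quadratic action is much less restricted.

\section{spacetime perturbation at second order}

We now drop the regularity assumption and only require $L$ to be smooth near a background $(\bar g,\bar\psi)$ that solves the field equations. Let $\pi^I=\chi^I-\bar\chi^I$, which includes $q_{ab}$. The perturbations and their field strengths are
\be
u=(\epsilon^a_\mu,\ \pi^I)~,\qquad \mathcal F=(\bar D\epsilon^a,\ \bar D\pi^I)=(T^a,\ Q_{ab},\ \bar D\delta\psi)~.
\ee
The quadratic action is $S^{(2)}=\frac12\int d^nx\sqrt{-\bar g}\;u\cdot\mathcal Eu$. The operator $\mathcal E$ is formally self-adjoint and has the order of the linearized field equations. Since the background is a solution, this action is unchanged if one uses the exponential parameterization of Ref.~\cite{Gao}.

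Suppose that $\mathcal E$ has order at most two. A diffeomorphism along $\zeta$, combined with a frame rotation, gives $u=U_1\zeta+U_0\zeta$, where
\be
U_1\zeta=(\bar D\zeta^a,\ 0)~,\qquad U_0\zeta=(0,\ \zeta^\mu\bar D_\mu\bar\chi^I)~.
\ee
General covariance means $\mathcal E(U_1+U_0)=0$. Together with its adjoint, this gives
\be\label{noether}
\mathcal EU_1=-\mathcal EU_0~,\qquad U_1^\dagger\mathcal EU_1=U_0^\dagger\mathcal EU_0~.
\ee
Since $U_0$ contains no derivative, both operators in Eq.~(\ref{noether}) have order at most two. The first identity controls the terms of $S^{(2)}$ with two derivatives, and the second controls those with one.

Write the terms of $u\cdot\mathcal Eu$ with two derivatives, after integration by parts, as
\be\label{symbol}
s_{ab}^{\mu\nu|\rho\sigma}\bar\nabla_\rho\epsilon^a_\mu\bar\nabla_\sigma\epsilon^b_\nu
+2s_{aI}^{\mu|\rho\sigma}\bar\nabla_\rho\epsilon^a_\mu\bar\nabla_\sigma\pi^I
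+s_{IJ}^{\rho\sigma}\bar\nabla_\rho\pi^I\bar\nabla_\sigma\pi^J~,
\ee
with coefficients symmetric in $\rho\sigma$. Fix $a,b$ and put $s(x,y;k,l)=s_{ab}^{\mu\nu|\rho\sigma}x_\mu y_\nu k_\rho l_\sigma$. The absence of third derivatives in $\mathcal EU_1$ and in its adjoint means $s(k,y;k,k)=s(x,k;k,k)=0$. Polarizing these identities, as is done for metric variables in Ref.~\cite{Reall}, gives
\be
s(k,y;x,k)=s(x,k;k,y)=-\frac12s(x,y;k,k)~,\qquad
s(k,k;x,y)=\frac12[s(x,y;k,k)+s(y,x;k,k)]~.
\ee
It follows that
\be\label{curl}
s_{ab}^{\mu\nu|\rho\sigma}(k_\rho x_\mu-k_\mu x_\rho)(k_\sigma y_\nu-k_\nu y_\sigma)=\frac52s(x,y;k,k)+\frac12s(y,x;k,k)~.
\ee
The tensor $s_{ab}^{\nu\mu|\rho\sigma}$ obeys the same identities, so Eq.~(\ref{curl}) holds for it with $x$ and $y$ exchanged on the right side. In the same way, $s_{aI}^{(\mu|\rho\sigma)}=0$ gives
\be
s_{aI}^{\mu|\rho\sigma}(k_\rho x_\mu-k_\mu x_\rho)k_\sigma=\frac32s_{aI}^{\mu|\rho\sigma}x_\mu k_\rho k_\sigma~.
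\ee
Therefore the quadratic form
\be\label{kinetic}
\mathcal K(\mathcal F,\mathcal F)=\frac1{12}\left(5s_{ab}^{\mu\nu|\rho\sigma}-s_{ab}^{\nu\mu|\rho\sigma}\right)T^a{}_{\rho\mu}T^b{}_{\sigma\nu}
+\frac43s_{aI}^{\mu|\rho\sigma}T^a{}_{\rho\mu}\bar D_\sigma\pi^I
+s_{IJ}^{\rho\sigma}\bar D_\rho\pi^I\bar D_\sigma\pi^J
\ee
has the same principal symbol as Eq.~(\ref{symbol}).

Let $\mathcal E_{\mathcal K}$ be the self-adjoint operator of this form. Then $\mathcal E'=\mathcal E-\mathcal E_{\mathcal K}$ has order at most one. In $u\cdot\mathcal E'u$, any term containing $\pi$ can be integrated by parts so that the derivative acts on $\pi$. The only other term with a derivative is
\be\label{first}
b_{ab}^{\mu\nu\rho}\,\epsilon^a_\mu\bar\nabla_\rho\epsilon^b_\nu~,
\ee
with $b$ read from the first order part of $\mathcal E'$. The field strength of $U_1\zeta$ is $(\bar R^a{}_b\zeta^b,0)$, so $U_1^\dagger\mathcal E_{\mathcal K}U_1$ has order zero. By Eq.~(\ref{noether}), $U_1^\dagger\mathcal E'U_1$ then has no third derivatives, which means $b_{ab}^{(\mu\nu\rho)}=0$. Such a tensor is the sum of one antisymmetric in $\nu\rho$ and one antisymmetric in $\mu\rho$, because these two transpositions generate all permutations of the three indices. The first part of Eq.~(\ref{first}) is of the type $\epsilon T$. After an integration by parts, the second consists of terms $\epsilon T$ and $\epsilon\epsilon$.

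All derivatives of the perturbation now sit in $\mathcal F$. Conversely, in any picture an action algebraic in $u$ and $\mathcal F$ gives equations of order at most two. We have thus proved the following.

\begin{theorem}\label{quadratic}
Take any generally covariant theory (\ref{theory}) and any solution near which $L$ is smooth. Up to a boundary term, the quadratic action has the teleparallel like form
\be\label{S2}
S^{(2)}=\frac12\int d^nx\sqrt{-\bar g}\,\left[\mathcal K(\mathcal F,\mathcal F)+\mathcal B(u,\mathcal F)+\mathcal M(u,u)\right]~,
\ee
with $\mathcal K$, $\mathcal B$ and $\mathcal M$ algebraic bilinear forms built locally from the background, if and only if the linearized field equations on that solution have order at most two. In that case one expression serves for all pictures, and $\mathcal K$ can be taken from Eq.~(\ref{kinetic}).
\end{theorem}

\section{spacetime perturbation in Lovelock and Horndeski theories}

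For the best known second order theories the actions can be written down directly. In this section the frame is orthonormal and wedge products are understood. For a form $Y^{a_1\cdots a_k}$ we write
\be
\langle Y\rangle=\frac1{(n-k)!}\,\varepsilon_{a_1\cdots a_n}Y^{a_1\cdots a_k}e^{a_{k+1}}\cdots e^{a_n}~,
\ee
which is zero for $k>n$. The free indices of a product are taken in the order written, and round brackets such as $(N\epsilon)^a=N^a{}_b\epsilon^b$ denote matrix products. The $p$-th Lovelock Lagrangian is $\langle R^p\rangle$.

\subsection{Lovelock gravity at all orders}

Let $N^{ab}=C^{[ab]}$. Since $C^{(ab)}=-Q^{ab}/2$, the Lorentz connection $\omega+N$ has the torsion and curvature
\be
\tau^a=N^a{}_be^b=T^a+\frac12Q^a{}_be^b~,\qquad
\Omega_1^{ab}=\hat R^{[ab]}-\frac14Q^a{}_cQ^{cb}~,
\ee
both of weight zero. We use the Chern-Weil interpolation $\omega_t=\omega+tN$, as in Ref.~\cite{DMO}. Its curvature is
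\be
\Omega_t=\Omega_1-(1-t)D_1N+(1-t)^2(NN)~,
\ee
and it obeys $d\Omega_t/dt=D_tN$, $D_t\Omega_t=0$ and $D_te^a=t\tau^a$. Hence
\be
\frac{d}{dt}\langle\Omega_t^p\rangle=p\,d\langle N\Omega_t^{p-1}\rangle+p\,t\,\langle N\Omega_t^{p-1}\tau\rangle~.
\ee
Multiply by a coupling $f(\phi)$ and integrate over $t$. Writing $\simeq$ for equality up to an exact form, we find
\be\label{lovelock}
f\langle R^p\rangle\simeq f\langle\Omega_1^p\rangle
+p\int_0^1dt\left[df\,\langle N\Omega_t^{p-1}\rangle-t\,f\langle N\Omega_t^{p-1}\tau\rangle\right]~.
\ee
The right side has weight $p-1$. The field equations have weight $p$ if $f\neq0$ and $2p<n$, or if $f$ is not constant and $2p=n$. So Eq.~(\ref{lovelock}) is optimal by Theorem~\ref{exact}. For the same reason, the derivatives of torsion and non-metricity in the flat equivalents of Refs.~\cite{KS,GV,ABTT} cannot all be removed when $p\geq2$ and $2p<n$.

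For $p=1$ and constant $f$, the identity $\langle N\tau\rangle=2\langle(NN)\rangle$ turns Eq.~(\ref{lovelock}) into $f\langle\hat R-(CC)\rangle$. This contains both actions of Ref.~\cite{Gao}. For any $p$ and $f=1$, the quadratic Lagrangian in the torsion picture is
\be\label{lovelock2}
\frac12\langle\bar R^p\epsilon\,\epsilon\rangle-\frac p2\langle N\bar R^{p-1}T\rangle~.
\ee
If $f$ varies on the background, the expansion of Eq.~(\ref{lovelock}) contains a term $N\bar DN$. Theorem~\ref{quadratic} says that it can be removed, and the next calculation does so.

\subsection{Horndeski theory at second order}

The Horndeski theory was written with differential forms in Ref.~\cite{EGZ}. We compress it further with a device that Mathai and Quillen \cite{MQ} used for the Thom form. Introduce Grassmann variables $\xi_a$ which also anticommute with $dx^\mu$. With $v^a=\nabla^a\phi$, define
\be
\mathbf v=v^a\xi_a~,\qquad \mathbf e=e^a\xi_a~,\qquad
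\mathbf X=X+D\mathbf v-\frac12R^{ab}\xi_a\xi_b~,\qquad
\mathcal D=D-v_a\frac{\partial}{\partial\xi_a}~.
\ee
For a one-form $\alpha^a$, let $\kappa_\alpha=\alpha_a\,\partial/\partial\xi_a$. The derivation $\mathcal D$ is odd and $\kappa_\alpha$ is even. From $dX=-v_aDv^a$, $D^2v^a=R^{ab}v_b$, the symmetry of $\phi_{\mu\nu}$ and the Bianchi identities, one has
\be\label{rules}
\mathcal D\mathbf X=0~,\qquad \mathcal D\mathbf e=\mathcal D\phi=d\phi~,\qquad
\kappa_e\mathbf X=\kappa_e\mathbf e=0~,\qquad \kappa_e\mathbf v=d\phi~.
\ee
Let $[Y]_\xi$ be the coefficient of the top power of $\xi$ in $Y$, normalized so that $[\mathbf e^n/n!]_\xi$ is the volume form. Then $[\mathcal DY]_\xi=d[Y]_\xi$ and $[\kappa_\alpha Y]_\xi=0$.

We take the action
\be\label{horndeski}
S=\int[\mathcal G]_\xi~,\qquad
\mathcal G(\phi,\mathbf X,\mathbf e)=\sum_{k=0}^n\gamma_k(\phi,\mathbf X)\frac{\mathbf e^{n-k}}{(n-k)!}~.
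\ee
Functions of $\mathbf X$ are defined by their finite Taylor series about $X$, which gives
\be
[\mathcal G]_\xi=\sum_{2l+j\leq n}\frac{\partial_X^{\,l+j}\gamma_{2l+j}}{2^l\,l!\,j!}\,\langle R^l\,(Dv)^j\rangle~.
\ee
For $n=4$ this is the full Horndeski Lagrangian. In the notation of Ref.~\cite{KYY},
\be
G_2=\gamma_0~,\qquad G_3=-\partial_X\gamma_1~,\qquad G_4=\frac12\partial_X\gamma_2~,\qquad G_5=-\partial_X^2\gamma_3~.
\ee
In any dimension, $\gamma_{2p}=2^pf(\phi)X^p$ gives $f\langle R^p\rangle$.

Now vary $\delta\phi=\pi$ and $\delta e^a=\epsilon^a=\epsilon^a{}_be^b$. Then $\delta\omega=-N$, where $N$ is the linearized contortion fixed by $N^a{}_be^b=D\epsilon^a=T^a$, and $\delta v_a=\nabla_a\pi-v_b\epsilon^b{}_a$. Put $\boldsymbol\epsilon=\epsilon^a\xi_a$ and
\be
\beta=\delta\mathbf v+\frac12N^{ab}\xi_a\xi_b~,\qquad
\mathbf F=\mathcal D(\pi-\boldsymbol\epsilon)=d\pi-v_a\epsilon^a-T^a\xi_a~.
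\ee
Both are odd, and both are algebraic in $\epsilon$, $T$ and $d\pi$. Substituting the definitions gives
\be\label{rules2}
\delta\mathbf X=\mathcal D\beta~,\qquad \kappa_e\beta=\mathbf F~,\qquad
\mathcal D\mathbf F=-\kappa_\epsilon\mathbf X~,\qquad \delta\mathbf F=-\kappa_\epsilon\beta~,
\ee
where $\pi$ and the one-forms $\epsilon^a$ are held fixed in the last identity.

Let subscripts $\phi$, $X$ and $e$ denote derivatives with respect to the three arguments of $\mathcal G$. Define $\Delta=\pi\,\partial_\phi+\boldsymbol\epsilon\,\partial_e$ and $H=\mathcal G_{X\phi}+\mathcal G_{Xe}$. The first variation is
\be\label{firstvar}
\delta[\mathcal G]_\xi=[\Delta\mathcal G+\mathcal G_X\mathcal D\beta]_\xi
\simeq[\Delta\mathcal G-H\,d\phi\,\beta]_\xi
=[\Delta\mathcal G+H\mathbf v\mathbf F]_\xi~,
\ee
where the last step uses $[\kappa_e(H\mathbf v\beta)]_\xi=0$. Varying once more gives
\be
\delta^2[\mathcal G]_\xi\simeq\left[\Delta^2\mathcal G+(\Delta\mathcal G_X)\mathcal D\beta
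+(\Delta H+H_X\mathcal D\beta)\mathbf v\mathbf F+H\,\delta\mathbf v\,\mathbf F-H\mathbf v\,\kappa_\epsilon\beta\right]_\xi~.
\ee
We integrate the two terms with $\mathcal D\beta$ by parts and use Eq.~(\ref{rules2}). The result is
\begin{align}\label{master}
S^{(2)}=\frac12\int\Big[&\Delta^2\mathcal G
-\big\{\mathcal G_{X\phi}\,d\pi+\mathcal G_{Xe}(T^a\xi_a+v_a\epsilon^a)+d\phi\,\Delta H\big\}\beta\nonumber\\
&+\big\{(\Delta H)\mathbf v+H\,\delta\mathbf v+\beta\,\mathcal D(H_X\mathbf v)\big\}\mathbf F
-H\mathbf v\,\kappa_\epsilon\beta+H_X\,\beta\,\mathbf v\,\kappa_\epsilon\mathbf X\Big]_\xi~,
\end{align}
with all coefficients evaluated on the background. This is the quadratic action of the full Horndeski theory on an arbitrary background solution, without gauge fixing. The perturbation is differentiated only through $T^a$ and $d\pi$, as in Eq.~(\ref{S2}). The other pictures follow from the replacements
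\be
\epsilon^a\to\epsilon^a+\frac12q^a{}_b\bar e^b~,\qquad T^a\to T^a+\frac12Q^a{}_b\bar e^b~.
\ee

For $\gamma_{2p}=2^pX^p$, only $\Delta^2\mathcal G$ and the term with $\mathcal G_{Xe}T^a$ reach the top power of $\xi$. They reproduce Eq.~(\ref{lovelock2}), which was derived independently. For the scalar-Gauss-Bonnet term in four dimensions, $\mathcal G=4f(\phi)\mathbf X^2$. We use $d\sigma\,\langle RN\rangle=2\langle R\,\nabla\sigma\,T\rangle$ for a scalar $\sigma$, which is another case of $[\kappa_eY]_\xi=0$. Then Eq.~(\ref{master}) becomes
\be\label{sgb}
S^{(2)}=\int\Big\{-2\langle N\,\bar Dz\,T\rangle+2\langle\bar R\,y\,T\rangle
-2\langle\bar R\,z\,(N\epsilon)\rangle-2\langle N\,z\,(\bar R\epsilon)\rangle
+\frac12f''\pi^2\langle\bar R^2\rangle\Big\}~,
\ee
where $z^a=\bar\nabla^af$ and $y^a=2\bar\nabla^a(f'\pi)-z_b\epsilon^{ba}$. As a further check, add the GR kinetic term $-\frac14\langle NT\rangle$ and consider tensor modes in a flat universe with scale factor $a(t)$. The first term of Eq.~(\ref{sgb}) multiplies the squared time derivatives by $1+8\dot f\dot a/a$ and the squared gradients by $1+8\ddot f$. These are the known coefficients \cite{KYY}.

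\section{Conclusions}

Describing a perturbation by torsion or non-metricity while the background keeps its curvature is not special to GR. We showed that the quadratic action of a generally covariant theory is teleparallel like exactly when its linearized equations are at most of second order. For regular Lagrangians, we showed that the least weight of the exact action is $\max(w-1,0)$, where $w$ is the weight of the field equations. Neither answer depends on how the perturbation is shared between torsion and non-metricity. We also gave optimal exact actions for Lovelock terms with scalar couplings, and the quadratic action of the full Horndeski theory on any background.

The two criteria differ. With one scalar field, exact teleparallel like actions stop at $f(\phi)R+G_2(\phi,X)$, while quadratic ones exist for the whole Horndeski class.

Our lower bounds refer to a fixed set of fields. Auxiliary fields or redefinitions with derivatives can change $w$, as when $f(R)$ gravity is rewritten as a scalar-tensor theory, and the theorems then apply to the rewritten theory. We have not treated spinor fields. Lagrangians singular at $\nabla\psi=0$ are covered by Theorem~\ref{quadratic} and, in the Horndeski case, by Eq.~(\ref{master}), but not by the existence part of Theorem~\ref{exact}.

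\end{document}
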